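\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short Proofs of Lower Bounds on Shortcuts, Spanners, and Emulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Pettie showed that a digraph may retain diameter $\Omega(n^{1/6})$ after
any $O(n)$ shortcuts and $\Omega(n^{1/11})$ after any $O(m)$ shortcuts, and that
$O(n)$-size spanners and emulators may need additive stretch $+\Omega(n^{1/11})$ and
$+\Omega(n^{1/18})$, respectively. We give short proofs of all four bounds that use
no outside results. Our vertices are quadratic polynomials, and we show that a path is
unique by evaluating them at one point. The spanner and emulator bounds follow from a
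single double count, with no inner graph. This raises the emulator bound to
$+\Omega(n^{1/11})$; the best earlier bound we know of is $+\Omega(n^{1/14})$.
\end{abstract}

\section{Introduction}

Let $G$ be an unweighted undirected graph on $n$ vertices. A weighted graph $H$ on the
same vertices is an \emph{emulator} with \emph{additive stretch} $\beta$ if, for all $s,t$,
\[
\dist_G(s,t)\le \dist_H(s,t)\le \dist_G(s,t)+\beta .
\]
A \emph{spanner} is an emulator that is a subgraph of $G$. When $G$ is directed,
a \emph{shortcut} is an edge of its transitive closure, and its \emph{diameter} is its
largest finite distance. We write $m$ for the number of edges of $G$.

Huang and Pettie~\cite{HP} proved four lower bounds on these objects. Their proofs
start from the B\'ar\'any--Larman theorem~\cite{BL} on convex hulls of lattice points,
which supplies graphs with many long, unique, nearly disjoint shortest paths
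(see also~\cite{Alon,Hesse,CE}). In this paper we prove all four bounds from scratch,
with the same or larger exponents. See Table~\ref{tab:bounds}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l}
\multicolumn{1}{l}{\bf Citation} & \multicolumn{1}{l}{\bf $O(n)$ Shortcuts} &
\multicolumn{1}{l}{\bf $O(m)$ Shortcuts} & \multicolumn{1}{l}{\bf Spanners} &
\multicolumn{1}{l}{\bf Emulators}\\\hline\hline
Huang and Pettie~\cite{HP} & $\Omega(n^{1/6})$ & $\Omega(n^{1/11})$ &
  $\Omega(n^{1/11})$ & $\Omega(n^{1/18})$\\\hline
Best later bounds & $\Omega(n^{1/4})$~\cite{VXX} & $\Omega(n^{2/9})$~\cite{HXX} &
  $\Omega(n^{3/17})$~\cite{BHVWX} & $\Omega(n^{1/14})$~\cite{BHVWX}\\\hline
{\bf this paper} & $\Omega(n^{1/6})$ & $\Omega(n^{2/15})$ &
  $\Omega(n^{1/11})$ & $\Omega(n^{1/11})$\\\hline\hline
\end{tabular}
\caption{\label{tab:bounds}Lower bounds on the diameter after shortcutting, and on the
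additive stretch of $O(n)$-size spanners and emulators.}
\end{table}

\paragraph*{Shortcut Sets.}
The first polynomial lower bound is due to Hesse~\cite{Hesse}. Following~\cite{HP},
Lu, Vassilevska Williams, Wein, and Xu~\cite{LVWX} obtained $\Omega(n^{1/8})$ for $O(m)$
shortcuts, and Bodwin and Hoppenworth~\cite{BH23} obtained $\tilde\Omega(n^{1/4})$ for
$O(n)$ shortcuts. Both rely on~\cite{BL}. The simplest earlier self-contained proof we
know is that of Vassilevska Williams, Xu, and Xu~\cite{VXX}, later refined in~\cite{HXX}.
It gives larger exponents than ours. It orders the layers by bit reversal, bounds the
overlap of paths at every scale, applies a potential function, and then thins out the
layers to handle $cn$ shortcuts for large $c$. Our proofs have none of these steps:
each critical pair needs a shortcut from which that pair can be read off.

\paragraph*{Additive Spanners and Emulators.}
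Polynomial lower bounds for these go back to Abboud and Bodwin~\cite{AB}, who subdivide
the edges of a base graph and replace its vertices with cliques. In~\cite{HP} this method
gives $+\Omega(n^{1/13})$ for spanners. To reach $+\Omega(n^{1/11})$, each vertex is
instead replaced with an \emph{inner graph}, itself a lower bound construction. That
argument does not apply to emulators, which are treated separately. The later spanner
bounds also use either inner graphs~\cite{BH22,BHVWX} or the B\'ar\'any--Larman
theorem~\cite{LVWX}. We use plain cliques and prove one theorem, for emulators, that
contains both bounds of~\cite{HP}.

\paragraph*{Techniques and Attribution.}
The plan of counting unique, nearly disjoint paths is that of~\cite{Hesse,HP}, and
obtaining uniqueness from sums of squares is an idea of Behrend~\cite{Behrend}.
Two constructions are especially close to ours. Bodwin, Hoppenworth, Vassilevska
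Williams, Wein, and Xu~\cite{BHVWX}, building on~\cite{BH22,VXX}, use an unlayered graph
whose steps alternate between $(a,0,a^2)$ and $(0,b,b^2)$, with $a,b\in[r/2,r]$. The base
graph of Section~\ref{sec:m} is a three-way version of theirs, and evaluating a
polynomial plays the role of their linear functional. Lu et al.~\cite{LVWX} introduced
three-way alternation for shortcuts. They set it aside for spanners and emulators because
critical paths may then share two consecutive edges.

Our main observation is that this sharing is affordable. A short emulator edge may serve
many critical paths but covers little of each, while a long one serves few. To show this
we expand emulator edges into paths, as in~\cite{HP}, and weigh length against
multiplicity, as is done for shortcuts in~\cite{BH23,VXX}.

\paragraph*{Conventions.}
Throughout, $c$ is a positive integer, $n$ is sufficiently large in terms of $c$, and
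hidden constants are absolute. Each construction has positive integer parameters $D$ and
$r$. Once $r$ is chosen, it has at most $N=Kc^jD^k$ vertices, for constants $K$, $j$, and
$k\le 11$, and we prove the lower bound against $cN$ (or $cm$) edges. To get exactly $n$
vertices, use $2^{11}c$ in place of $c$, take the largest $D$ with $N\le n$, and add
isolated vertices. This suffices because then $n<2^{11}N$.

\paragraph*{Organization.}
Section~\ref{sec:shortcuts} proves the two shortcut bounds. Section~\ref{sec:emulators}
reuses the graph behind the second one for spanners and emulators.
Section~\ref{sec:conclusion} has closing remarks.

\section{Lower Bounds on Shortcut Sets}\label{sec:shortcuts}

The digraphs in this section are acyclic. A path that uses shortcuts expands to a path of
the original digraph. So if the original digraph has only one $s$-$t$ path, then every
shortcut used in going from $s$ to $t$ has both endpoints on that path.

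\subsection{Adding $O(n)$ Shortcuts}\label{sec:n}

\begin{theorem}\label{thm:n}
There is an $n$-vertex digraph whose diameter remains $\Omega(n^{1/6}/c^{1/2})$
after the addition of any $cn$ shortcuts.
\end{theorem}

\paragraph*{Vertices and Edges.}
The vertices are the polynomials $iX^2-2xX+z$ with integers
$0\le i\le D$, $0\le x<2Dr$, and $0\le z<2Dr^2$. There are at most $N=8D^3r^3$ of them.
For each $a\in\{1,\ldots,r\}$ there is an edge
\[
p\;\longrightarrow\;p+(X-a)^2
\]
whenever both polynomials are vertices.

\paragraph*{Critical Pairs.}
These are the $D^2r^4$ pairs $(f,\,f+D(X-a)^2)$, where $a\in\{1,\ldots,r\}$ and
$f$ is a vertex with $i=0$, $x<Dr$, and $z<Dr^2$.

\begin{proof}[Proof of Theorem~\ref{thm:n}]
The two polynomials of a critical pair have the same value at $X=a$. An edge that adds
$(X-a)^2$ preserves the value at $a$, and every other edge increases it. Hence the only
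path joining the pair is $f+i(X-a)^2$, $i=0,\ldots,D$.

For the diameter to drop below $D$, the pair therefore needs a shortcut from
$p=f+i(X-a)^2$ to $q=f+j(X-a)^2$, for some $i<j$. This shortcut determines the pair:
$a$ is the root of $q-p$, $i$ is the coefficient of $X^2$ in $p$, and $f=p-i(X-a)^2$.
So at least $D^2r^4$ shortcuts are needed. With $r=9cD$ this exceeds $cN$, and
$N=\Theta(c^3D^6)$.
\end{proof}

\subsection{Adding $O(m)$ Shortcuts}\label{sec:m}

\begin{theorem}\label{thm:m}
There is a digraph with $n$ vertices and $m$ edges whose diameter remains
$\Omega(n^{2/15}/c^{1/3})$ after the addition of any $cm$ shortcuts.
\end{theorem}

To obtain more paths than edges we use three variables in rotation. We first build an
undirected \emph{base graph} $B$, which is used again in Section~\ref{sec:emulators}.

\paragraph*{Routes.}
Let $A=\{r,\ldots,2r-1\}$ and $S=X_0^2+X_1^2+X_2^2$. For $j\in\{0,1,2\}$ and $a\in A$, put
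\[
g_{j,a}=S-3(X_j-a)^2 .
\]
Let $F$ be the set of polynomials $x_0X_0+x_1X_1+x_2X_2+z$ with integers $0\le x_j<Dr$ and
$0\le z<Dr^2$, and let $M=|F|=D^4r^5$. Each $f_0\in F$ and each \emph{direction}
$v=(v_0,v_1,v_2)\in A^3$ define a \emph{route} $f_0,f_1,\ldots,f_D$ by
\[
f_{i+1}=f_i+g_{j,v_j},\qquad\text{where } j=i\bmod 3 .
\]
We take $D\ge3$, so there are $r^3M$ routes.

\paragraph*{Vertices and Edges.}
The graph $B$ consists of the vertices $f_i$ and the edges $\{f_i,f_{i+1}\}$ of all routes.
The quadratic part of $f_i$ is $0$, $S-3X_0^2$, or $3X_2^2-S$, according as $i\bmod 3$ is
$0$, $1$, or $2$. Thus a vertex determines $i\bmod 3$, which we call its \emph{phase}.
Each edge is uniquely of the form $\{p,\,p+g_{j,a}\}$ with $j$ the phase of $p$, and we call
$(j,a)$ its \emph{label}. The three linear coefficients of a vertex are integers of
magnitude $O(Dr)$, and its constant term is an integer of magnitude $O(Dr^2)$.
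Hence $B$ has $O(M)$ vertices and $O(rM)$ edges.

\begin{lemma}\label{lem:routes}
The routes have the following properties.
\begin{enumerate}
\item A route $f_0,\ldots,f_D$ is the only walk in $B$ from $f_0$ to $f_D$ with at most
$D$ edges.
\item Three consecutive edges of a route, together with their position along it, determine
the route. Two consecutive edges and their position leave at most $r$ possible routes.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, evaluate all polynomials at the direction $v$ of the route.
Since $3(v_j-a)^2<3r^2\le S(v)$ for all $a\in A$, we have
\[
0<g_{j,a}(v)\le S(v),\qquad\text{with equality exactly when } a=v_j .
\]
A walk from $f_0$ to $f_D$ raises the value at $v$ by $D\cdot S(v)$. If it has at most $D$
steps, then it has exactly $D$, and each step adds some $g_{j,v_j}$. Here $j$ is the phase
of the current vertex, so the walk is the route.

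For the second claim, the labels of three (or two) consecutive edges give three (or two)
coordinates of $v$. The direction $v$, an index $i$, and the vertex $f_i$ determine $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Take the vertex set $V(B)\times\{0,\ldots,D\}$, and for each route include the directed path
$(f_0,0)\to(f_1,1)\to\cdots\to(f_D,D)$. This digraph has $O(DM)$ vertices and $m=O(DrM)$
edges. By Lemma~\ref{lem:routes}(1), each of these paths is the only path between its ends.

If the diameter drops below $D/2$, then each of them contains both endpoints of a shortcut
that spans at least three of its edges. Two paths containing the endpoints of the same such
shortcut agree between those endpoints, by uniqueness, and so are equal by
Lemma~\ref{lem:routes}(2). Thus at least $r^3M$ shortcuts are needed. This exceeds $cm$ for a
suitable $r=\Theta(\sqrt{cD})$, and the number of vertices is then
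$O(D^5r^5)=O(c^{5/2}D^{15/2})$.
\end{proof}

\section{Lower Bounds on Spanners and Emulators}\label{sec:emulators}

\begin{theorem}\label{thm:emulator}
There is an $n$-vertex undirected graph for which every emulator with at most $cn$ edges,
and in particular every spanner with at most $cn$ edges, has additive stretch
$+\Omega(n^{1/11}/c^{6/11})$.
\end{theorem}

We form the graph $G$ from $B$ by the two steps of Abboud and Bodwin~\cite{AB}.

\paragraph*{Subdivision and Clique Replacement.}
Replace each edge of $B$ with a path of $2D$ edges, called a \emph{road}. Different roads
are vertex-disjoint. For each vertex of $B$, join the corresponding ends of its incident
roads into a clique. The cliques are also vertex-disjoint, and $G$ has
$(2D+1)|E(B)|=O(DrM)$ vertices.

\paragraph*{Critical Paths.}
Each route becomes a \emph{critical path} $\pi$ of $G$, made of $D$ roads joined by $D-1$
clique edges. Its length is $|\pi|=2D^2+D-1$. A \emph{crossing} in a walk is a subwalk that
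goes from one end of a road to the other, with all intermediate vertices in the interior of
that road.

\begin{lemma}\label{lem:walk}
Let $W$ be a walk from the first to the last vertex of a critical path $\pi$, of length at
most $|\pi|+D/2-1$. Then $W$ crosses exactly the roads of $\pi$, once each and in order, and
it contains at least $D/2$ of the clique edges of $\pi$.
\end{lemma}

\begin{proof}
The walk can get from one clique to another only by a crossing, so its crossings trace a
walk in $B$ between the ends of the route. There are at most $D$ crossings, because
$|W|<2D(D+1)$. By Lemma~\ref{lem:routes}(1) they trace the route itself.

Each of the $D-1$ pieces of $W$ between successive crossings therefore joins the two ends of
a clique edge of $\pi$. It either is that edge or has length at least $2$. The latter can
happen at most $D/2-1$ times.
\end{proof}

\begin{lemma}\label{lem:count}
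If $r\ge D$, then every emulator $H$ of $G$ with additive stretch at most $D/2-1$ has at
least $r^2M/6$ edges.
\end{lemma}

\begin{proof}
For each edge $h$ of $H$, fix a shortest path $Q_h$ in $G$ between its endpoints. The length
of $Q_h$ is at most the weight of $h$. For each critical path $\pi$, take a shortest path in
$H$ between the ends of $\pi$, and replace each of its edges $h$ with $Q_h$. The result is a
walk to which Lemma~\ref{lem:walk} applies. For each clique edge $e$ of $\pi$ on this walk,
\emph{charge} the pair $(\pi,e)$ to one of the replaced edges $h$ with $e\in Q_h$.
In all there are at least $r^3M\cdot D/2$ charges.

We claim that no edge $h$ is charged more than $3Dr$ times.
\begin{itemize}
\item Suppose $Q_h$ has at most three clique edges. A clique edge on a critical path
specifies two consecutive edges of the route, and these have at most $D$ possible
positions. By Lemma~\ref{lem:routes}(2), each clique edge lies on at most $Dr$ critical
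paths. So $h$ is charged at most $3Dr$ times.

\item Suppose $Q_h$ has at least four clique edges. A shortest path never takes two clique
edges in a row, so $Q_h$ crosses three roads in succession. By Lemma~\ref{lem:walk}, these
are consecutive roads of every $\pi$ that charges $h$. By Lemma~\ref{lem:routes}(2) there are
at most $D$ such $\pi$, one for each position. Each has fewer than $D$ clique edges, so $h$ is
charged at most $D^2\le Dr$ times.
\end{itemize}
Hence $H$ has at least $(r^3MD/2)/(3Dr)=r^2M/6$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emulator}]
The graph $G$ has at most $N=\lambda DrM$ vertices, for an absolute integer constant
$\lambda\ge1$. Set $r=7\lambda cD$. Then $r^2M/6>cN$, so by Lemma~\ref{lem:count} every emulator
with at most $cN$ edges has additive stretch greater than $D/2-1$. Finally,
$N=\lambda D^5r^6=\Theta(c^6D^{11})$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

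The count in Lemma~\ref{lem:count} shows why we use three variables. A clique edge sees two
coordinates of the direction, which makes short emulator edges too expensive once $r$ is a
large multiple of $D$. The third coordinate multiplies the number of routes by $r$ without
increasing the degree of $B$, and this makes long emulator edges too expensive at the same
value of $r$.

Theorems~\ref{thm:n}, \ref{thm:m}, and~\ref{thm:emulator} give the four main bounds
of~\cite{HP}. That paper also derives tradeoffs for size $n^{1+\epsilon}$ from
higher-dimensional lattices, and a bound for arbitrary $\tilde O(n)$-bit encodings of
distances. We have not reproved those extensions.

For linear-size emulators, the optimal exponent of the additive stretch is now between $1/11$
and Hoppenworth's upper bound of about $0.191$~\cite{Hop}. The strongest shortcut
bounds~\cite{BH23,VXX,HXX} let critical paths overlap at every scale. Since the charging
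argument above tolerates some overlap, it is natural to ask whether those constructions can
narrow this gap.

\begin{thebibliography}{99}

\bibitem{AB} A.~Abboud and G.~Bodwin.
The 4/3 additive spanner exponent is tight.
\emph{J. ACM} 64(4), Article 28, 2017.

\bibitem{Alon} N.~Alon.
Testing subgraphs in large graphs.
\emph{Random Structures \& Algorithms} 21:359--370, 2002.

\bibitem{BL} I.~B\'ar\'any and D.~G. Larman.
The convex hull of the integer points in a large ball.
\emph{Math. Ann.} 312:167--181, 1998.

\bibitem{Behrend} F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA} 32:331--332, 1946.

\bibitem{BH22} G.~Bodwin and G.~Hoppenworth.
New additive spanner lower bounds by an unlayered obstacle product.
In \emph{FOCS}, 2022. arXiv:2207.11832.

\bibitem{BH23} G.~Bodwin and G.~Hoppenworth.
Folklore sampling is optimal for exact hopsets: Confirming the $\sqrt n$ barrier.
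In \emph{FOCS}, 2023. arXiv:2304.02193.

\bibitem{BHVWX} G.~Bodwin, G.~Hoppenworth, V.~Vassilevska Williams, N.~Wein, and Z.~Xu.
Additive spanner lower bounds with optimal inner graph structure.
In \emph{ICALP}, 2024. arXiv:2404.18337.

\bibitem{CE} D.~Coppersmith and M.~Elkin.
Sparse sourcewise and pairwise distance preservers.
\emph{SIAM J. Discrete Math.} 20(2):463--501, 2006.

\bibitem{Hesse} W.~Hesse.
Directed graphs requiring large numbers of shortcuts.
In \emph{SODA}, 2003.

\bibitem{Hop} G.~Hoppenworth.
Simple linear-size additive emulators.
In \emph{SOSA}, 2024. arXiv:2310.17886.

\bibitem{HXX} G.~Hoppenworth, Y.~Xu, and Z.~Xu.
New separations and reductions for directed preservers and hopsets.
In \emph{SODA}, 2025. arXiv:2411.08151.

\bibitem{HP} S.-E. Huang and S.~Pettie.
Lower bounds on sparse spanners, emulators, and diameter-reducing shortcuts.
arXiv:1802.06271, 2018.

\bibitem{LVWX} K.~Lu, V.~Vassilevska Williams, N.~Wein, and Z.~Xu.
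Better lower bounds for shortcut sets and additive spanners via an improved
alternation product.
In \emph{SODA}, 2022. arXiv:2110.15809.

\bibitem{VXX} V.~Vassilevska Williams, Y.~Xu, and Z.~Xu.
Simpler and higher lower bounds for shortcut sets.
In \emph{SODA}, 2024. arXiv:2310.12051.

\end{thebibliography}

\end{document}
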